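# Massive correlators and QCD decoupling at five loops and beyond: the terms with the maximal number of quark loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the decoupling relation of the strong coupling through next-to-leading order in $1/n_f$, to all orders in $\alpha_s$, for any simple gauge group with $n_l$ massless and $n_h$ degenerate heavy quarks. The result is a one-dimensional integral over elementary functions. It gives analytically all five-loop terms with four quark loops, both for the decoupling function and for the lowest Taylor coefficient of the vacuum polarization function. In QCD the five-loop decoupling coefficient begins with $-0.018622\,n_l^3$. The highest power of $n_l$ is obtained in closed form at every loop order. Five-loop terms with fewer quark loops are not determined.

## 1. Introduction

Massive vacuum integrals fix two basic conversion factors. The lowest Taylor coefficient $\overline C_0$ of the vacuum polarization function connects the on-shell and $\overline{\rm MS}$ electromagnetic couplings. The decoupling function $\zeta_g^2$ connects the strong couplings on the two sides of a quark threshold. Chetyrkin, Kühn and Sturm obtained both at four loops [1–3], and Schröder and Steinhauser computed $\zeta_g^2$ independently [4].

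The $\beta$-function has since reached five loops [5]. Maier, Marquard and Schröder have computed part of the five-loop first moment [6] and the five-loop heavy-quark condensate [7]. To our knowledge, no non-logarithmic five-loop term of the QCD decoupling function has been published. A recent study of $H\to gg$ had to estimate even its highest power of $n_l$ [8].

All-order results exist for a large number of flavours. They include the $\beta$-functions of QED [9] and QCD [10], the asymptotic photon propagator [11], and the leading-$n_l$ part of the heavy-quark correlator, found by Grozin and Sturm [12]. The last is the closest predecessor of this work. Decoupling requires more diagrams, because the external gluons also attach to the bubble chain and to each quark loop in it.

We sum these diagrams as one determinant in a constant background field. The ingredients taken from earlier work are background-field matching [13], Schwinger's propagators [14], the renormalization of bubble chains [9,11], and their representation as integrals over the gluon virtuality [15].

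Section 2 derives the all-order formula and evaluates the integrals needed at five loops. Sections 3 and 4 give the results for $\overline C_0$ and $\zeta_g^2$ and compare them with the known orders. Section 5 concludes.

## 2. Vacuum integrals

We work in $d=4-2\epsilon$ Euclidean dimensions, with $\omega=2-\epsilon$, $\nu=1-\epsilon$ and $\int_k=\int d^dk/(2\pi)^d$. The heavy quarks have $\overline{\rm MS}$ mass $m=m(\mu)$, and $n_f=n_l+n_h$. Define

$$
a=\frac{\alpha_s^{(n_f)}(\mu)}{4\pi},\quad a'=\frac{\alpha_s^{(n_l)}(\mu)}{4\pi},\quad x_i=-\frac43T_Fn_i\,a\ \ (i=l,h,f),\quad \ell=\ln\frac{\mu^2}{m^2}.
$$

The $1/n_f$ expansion is the expansion in $a$ at fixed $x_l,x_h$. Functions of $x_l,x_h$ are understood as formal power series.

### 2.1 Background field

Normalize the gluon Lagrangian as $F^2/(4g_0^2)$ and integrate out all quarks. The resulting action is proportional to $1/a$ at fixed $x_l,x_h$. The first correction is therefore the Gaussian gluon integral with the Hessian $K$ of this action.

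Take a constant field $F_{12}=H$ along a unit Cartan generator, and expand in $H$ before integrating. All loops of the low-energy theory are then scaleless, so the $H^2$ term of the effective Lagrangian equals $H^2/(2g_0'^2)$.

For a gluon component of charge $q$, the covariant momenta obey $[\pi_1,\pi_2]=iqH$. Let $J$ be the Lorentz matrix whose only non-zero entries are $J_{21}=-J_{12}=i$, and set

$$
\mathsf D=\pi^2-2qHJ,\qquad \mathsf P_{\alpha\beta}=\delta_{\alpha\beta}-\pi_\alpha\,\pi^{-2}\,\pi_\beta .
$$

Since $\mathsf D_{\alpha\beta}\pi_\beta=\pi_\alpha\pi^2$, the projector $\mathsf P$ commutes with $\mathsf D$. The Yang–Mills Hessian is $\mathsf{PD}/g_0^2$.

A constant field induces no current, so gauge invariance gives $K=\mathsf PK\mathsf P$. The longitudinal and ghost determinants are scaleless. Only $\frac12{\rm Tr}\,\mathsf P\ln K$ remains, where traces are taken per unit volume.

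The heat kernel is

$$
{\rm Tr}\,\mathsf Pe^{-s\mathsf D}=(4\pi s)^{-\omega}\frac{z}{\sinh z}\,(d-3+2\cosh 2z),\qquad z=qHs .
$$

Together with $\pi J\pi=qH$ and $\sum q^2=C_A$, this gives, for a function $\psi$,

$$
\begin{aligned}
{\rm Tr}\,\mathsf P\psi(\mathsf D)\big|_{H^2}&=C_A\,c\,H^2\int_k\frac{\psi(k^2)}{k^4},\qquad c=-\frac{\epsilon\nu(21+2\epsilon)}6,\\
{\rm Tr}\,J\mathsf P\psi(\mathsf D)\big|_{H}&=(4\nu-1)\,qH\int_k\frac{\psi(k^2)}{k^2}.
\end{aligned}\tag{1}
$$

The first trace is summed over colours, and the second refers to one component.

At $H=0$ one has $K=\mathsf Pk^2\Phi$ with

$$
\Phi=\frac1{g_0^2}+T_F(n_l\Pi_0+n_h\Pi_m),\qquad
\Pi_m=\frac{8\Gamma(\epsilon)}{(4\pi)^\omega}\int_0^1\frac{w\,dy}{(m^2+wk^2)^{\epsilon}},\qquad w=y(1-y).
$$

For $H\ne0$ write $K=\mathsf{PD}\,\Phi(\mathsf D)+\delta K$. The only transverse tensor linear in the field is $\mathsf PJ\mathsf P$. We can thus define scalar functions $B(k^2)$ and $T(k^2)$ by

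$$
\delta K=qH\,B\,\mathsf PJ\mathsf P+O(H^2),\qquad
{\rm Tr}\,\delta K\,\psi(\mathsf D)\big|_{H^2}=H^2\int_k\frac{T\psi}{k^2}.
$$

Expand the logarithm to second order in $\delta K$. The angular average of ${\rm tr}(\mathsf PJ)^2$ is $2\nu/\omega$, and hence

$$
\frac1{g_0'^2}=\frac1{g_0^2}+T_Fn_h\Pi_{m_0}(0)+\int_k\frac{I}{k^4},\qquad
I=C_Ac\ln\Phi+\frac T\Phi-\frac{\nu}{\omega}C_A\frac{B^2}{\Phi^2}.\tag{2}
$$

The distinction between the bare mass $m_0$ and $m$ matters only in the one-loop term.

### 2.2 The quark loop

Let $\perp$ denote the $(1,2)$ plane and let $r=z/\sinh z$. Apart from phases that cancel in the trace below, the propagators are [14]

$$
\begin{aligned}
S(x)&=\int_0^\infty ds\,e^{-sm^2}\mathcal G_s(x)\Big[\Big(m+\frac{\gamma\cdot x_\parallel}{2s}\Big)e^{-iz\gamma_1\gamma_2}+r\,\frac{\gamma\cdot x_\perp}{2s}\Big],\\
e^{-s\mathsf D}(x)&=\mathcal G_s(x)\,e^{2zJ},\qquad
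\mathcal G_s=\frac r{(4\pi s)^\omega}\exp\Big[-\frac{x_\parallel^2+x_\perp^2z\coth z}{4s}\Big].
\end{aligned}
$$

One flavour contributes to $K$ the kernel $K_q=-{\rm tr}[\gamma_\alpha T^aS(x)\gamma_\beta T^bS(-x)]$. Label the quark, antiquark and gluon by $1,2,3$, so that $q_3=q_1+q_2$. Parametrize the proper times by

$$
s_1=sy,\quad s_2=s(1-y),\quad s_3=sw\eta,\quad v=\frac\eta{1+\eta},\quad M=sm^2+\nu v .
$$

The Dirac trace and the Gaussian $x$-integral give

$$
{\rm Tr}\,K_qe^{-s_3\mathsf D}=-\frac{4T_F}{(4\pi)^d}\int\frac{ds_1ds_2\,e^{-sm^2}}{(s_1s_2+ss_3)^\omega}\,\frac Rs ,\tag{3}
$$

$$
R=2r_1r_2r_3\chi\big[\nu(M-v)\cosh(z_1-z_2)+\nu v\,r_1r_2\chi+M\cosh(z_1+z_2+2z_3)\big],
$$

where $\chi=\sum_i s_i^{-1}\big/\sum_i s_i^{-1}z_i\coth z_i$. The last term comes from gluons polarized in the $\perp$ plane.

The colour sum replaces $q_1^2,q_2^2\to C_F$ and $q_3^2\to C_A$. The second-order term of $R$ is then $H^2s^2(C_FQ_F+C_AQ_A)$, with

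$$
\begin{aligned}
Q_F&=-\tfrac13(\omega M+\nu v)(1-2w+2wv)+\nu(M-v)+M(1-4w),\\
Q_A&=-\tfrac23(\omega M+\nu v)w^2v\eta-\nu(M-v)w+M\big[w+2w\eta+(4-\tfrac\omega3)w^2\eta^2\big].
\end{aligned}
$$

If $J$ is inserted in the trace, only the last term of $R$ survives, with $\cosh$ replaced by $\sinh$. After symmetrization in $y$, its first-order term is $q_3HsM(1+4w\eta)$.

Now integrate (3) with $s_3^{\lambda-1}/\Gamma(\lambda)$, where $\lambda=j+\nu$, and divide by

$$
T_F\int_k\frac{\Pi_m}{(k^2)^{1+\lambda}}=\frac{8T_F\,\Gamma(-j)\Gamma(j+\epsilon)\Gamma(j+2)^2}{(4\pi)^d\,\Gamma(\omega)\Gamma(2j+4)\,(m^2)^{j+\epsilon}} .
$$

Each $Q$ turns into $j\,\overline Q/(2\overline{w^2})$. The bar denotes the average over $s,y,v$ with the factorized weight $e^{-sm^2}s^{j+\epsilon-1}w^{j-1}v^{\lambda-1}(1-v)^{-j}$. In terms of Pochhammer symbols,

$$
\overline{sm^2}=j+\epsilon,\quad \overline w=\frac j{2(2j+1)},\quad \overline{w^2}=\frac{(j+1)\,\overline w}{2(2j+3)},\quad
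\overline{v^\alpha\eta^\beta}=\frac{(\lambda)_{\alpha+\beta}(1-j)_{-\beta}}{(\omega)_\alpha}.
$$

For the trace with $J$ we use the power $\lambda+1$ in place of $\lambda$. Separating the contributions (1), define

$$
\frac{j\,\overline{Q_F}}{2\overline{w^2}}=\tau_F,\qquad
\frac{j\,\overline{Q_A}}{2\overline{w^2}}=c+\tau_A,\qquad
\frac{j\,\overline{w\eta M(1+4w\eta)}}{2\lambda\,\overline{w^2}}=4\nu-1+\frac{2\nu}\omega\,b .
$$

Inserting the averages yields

$$
\begin{aligned}
\tau_F(j)&=\frac{2(1-j)(3+2j)}{3\omega(1+j)}\big[(3-2\epsilon)(j^2+2\epsilon)+(3+8\epsilon-8\epsilon^2)j\big],\\
\tau_A(j)&=\frac j{6\omega}\Big[(6-4\epsilon)j^2-(6-27\epsilon+18\epsilon^2)j-18+7\epsilon+6\epsilon^2-\frac{6\epsilon\nu}{1+j}\Big],\\
b(j)&=-\frac j{2(1+j)} .
\end{aligned}\tag{4}
$$

For small $\epsilon>0$ the Mellin strip of the $C_F$ term is $0<{\rm Re}\,j<1$, which is that of $\hat\Pi=\Pi_m-\Pi_m(0)$. The strip of the other two terms is $-\epsilon<{\rm Re}\,j<0$. Their contour can be moved across $j=0$ because $\tau_A(0)=b(0)=0$.

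With $\theta=k^2\partial/\partial k^2$ and $\tau=C_F\tau_F+C_A\tau_A$, Mellin inversion gives

$$
T=T_F\big[n_l\,\tau(-\epsilon)\Pi_0+n_h\,\tau(\theta)\hat\Pi\big],\qquad
B=T_F\big[n_l\,b(-\epsilon)\Pi_0+n_h\,b(\theta)\hat\Pi\big].\tag{5}
$$

Here $(1+\theta)^{-1}$ is the average over $[0,k^2]$. The massless terms are the $m$-independent residues at $j=-\epsilon$.

### 2.3 Renormalization

Multiply (2) by $\kappa=(4\pi)^\omega e^{\gamma_E\epsilon}\mu^{2\epsilon}$. In the $\overline{\rm MS}$ scheme

$$
\frac\kappa{g_0^2}=\frac{1+x_f/\epsilon}a+z_g(x_f)+O(a),\qquad m_0=m\,[1+a\,z_m(x_f)+O(a^2)],
$$

where $z_g$ and $z_m$ contain only poles in $\epsilon$. The first relation also holds in the low-energy theory, with $a'$ and $x'=x_la'/a$. At leading order,

$$
\frac a{a'}=1-x_h\frac{N-1}\epsilon,\qquad N=e^{(\gamma_E+\ell)\epsilon}\,\Gamma(1+\epsilon).
$$

Define $L$ by $\kappa\Pi_0=4e^{-\epsilon L}/(3\epsilon)$, so that $L\to\ln(k^2/\mu^2)-5/3$ as $\epsilon\to0$. With $\Lambda=(1-e^{-\epsilon L})/\epsilon$, the measure is

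$$
\kappa\int_k\frac1{k^4}=E\int d\Lambda,\qquad E=\frac{\Gamma(4-2\epsilon)}{6\,\Gamma(1+\epsilon)\Gamma(2-\epsilon)^3}.
$$

A constant added to $I$ is scaleless, so we replace $\ln\Phi$ by $\ln\Omega$, where $\Omega=a\kappa\Phi$. Up to power corrections, the limits of $I$ at large and small $k^2$ are

$$
I_+=I_0(x_f)+\frac{\tau(0)}\epsilon\,\frac{Nx_h}{1+x_f\Lambda},\qquad I_-=I_0(x')+C_Ac\ln\frac a{a'},
$$

$$
I_0(x)=C_Ac\ln(1+x\Lambda)-\frac{\tau(-\epsilon)}\epsilon W-\frac{C_A}{4\nu\omega}W^2,\qquad W=\frac{x(1-\epsilon\Lambda)}{1+x\Lambda}.
$$

Subtract $I_+$ for $L>0$ and $I_-$ for $L<0$. The remainder converges at $\epsilon=0$, order by order in $x_l,x_h$. It equals $\langle I\rangle$, where for any function with polynomial asymptotes $\psi_\pm(L)$ we write

$$
\langle\psi\rangle=\int_0^\infty dL\,(\psi-\psi_+)+\int_{-\infty}^0dL\,(\psi-\psi_-).
$$

At $\epsilon=0$, equations (4) and (5) give

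$$
I=\frac{x_hf-x_lf_0}\Omega-\frac{C_A}8\,\frac{(x_l+x_h\varphi)^2}{\Omega^2},\qquad \Omega=1+x_lL+x_h(p-\ell).\tag{6}
$$

Here $f_0=3C_F+\frac32C_A$, $f=C_Ff_F+C_Af_A$, $t=k^2/m^2$, and

$$
\begin{aligned}
p&=6\int_0^1dy\,w\ln(1+wt), & \varphi&=\frac\theta{1+\theta}\,p,\\
f_F&=\theta(1-\theta)(3+2\theta)\,p, & f_A&=\tfrac12\theta(\theta^2-\theta-3)\,p .
\end{aligned}
$$

The subtracted terms must be integrated in $d$ dimensions. For $I_+$, the variable $\Lambda$ runs from $0$ to $1/\epsilon$. For $I_-$, by analytic continuation, it runs from $1/\epsilon$ to $0$. Termwise integration gives

$$
U(x)\equiv E\int_0^{1/\epsilon}d\Lambda\,I_0(x)=-\frac{C_AE}{4\nu\omega}\,x-\rho(\epsilon)\sum_{n\ge1}\frac{(-x/\epsilon)^n}{n(n+1)},
$$

with $\rho=E\,[(C_Ac-\tau(-\epsilon))/\epsilon+C_A\epsilon/(2\nu\omega)]$. We also put $\sigma=E\tau(0)/\epsilon$. Explicitly,

$$
\begin{aligned}
\rho&=\sum_n\rho_n\epsilon^n=-\frac E{2-\epsilon}\Big[2C_F(3-2\epsilon)(1+\epsilon)(1-2\epsilon)+C_A\frac{20-43\epsilon+32\epsilon^2-14\epsilon^3+4\epsilon^4}{2(1-\epsilon)}\Big],\\
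\sigma&=\sum_n\sigma_n\epsilon^n=4C_FE\,\frac{3-2\epsilon}{2-\epsilon}.
\end{aligned}\tag{7}
$$

The subtracted terms and the counterterms add up to

$$
R_g(x_f)-R_g(x')+Nx_hR_m(x_f)-\frac{C_AcE}\epsilon\ln\frac a{a'},
$$

where $R_g=U+z_g$ and $R_m=(\sigma/x)\ln(1+x/\epsilon)+2z_m$.

Renormalizability makes this sum finite for all $x_l,x_h,\ell$, and its last term is finite by itself. At $x_l=0$, the $\ell$-derivative shows that $R_m$, and hence $R_g(x)-R_g(0)$, has at most a simple pole. For $x_l\neq0$, the residue of the sum depends on $\ell$ only through $x'$. The residue of $R_g$ is therefore constant, and that of $R_m$ vanishes.

It follows that only the $\epsilon^0$ coefficients of $R_g$ and $R_m$ contribute. These do not involve the counterterms and equal

$$
\Psi(x)=-\frac{C_A}8x-\sum_{n\ge1}\frac{\rho_n(-x)^n}{n(n+1)},\qquad \Sigma(x)=\sum_{n\ge1}\frac{\sigma_n}n(-x)^{n-1}.\tag{8}
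$$

We arrive at the main result:

$$
\boxed{\begin{aligned}
\frac1{a'}&=\frac{1-x_h\ell}a+\Delta+O(a),\\
\Delta&=\langle I\rangle+\Psi(x_f)-\Psi\Big(\frac{x_l}{1-x_h\ell}\Big)+x_h\Sigma(x_f)+\frac72C_A\ln(1-x_h\ell).
\end{aligned}}\tag{9}
$$

### 2.4 Reduction to master integrals

In this subsection $\ell=0$, and a prime denotes $\theta$. Integrals with one heavy loop follow from

$$
\langle L^n\,\psi(\theta)p\rangle=(-1)^nn!\,[u^n]\,\frac{\psi(u)\phi(u)}{u^2},\tag{10}
$$

where $[u^n]$ extracts a Laurent coefficient and $\phi/u^2$ is the Mellin transform of $p$:

$$
\begin{aligned}
\phi(u)&=e^{5u/3}\frac{\pi u}{\sin\pi u}\,\frac{6\,\Gamma(2+u)^2}{\Gamma(4+2u)}\\
&=1+\tfrac{31}{18}u^2+\big(2\zeta_3-\tfrac{197}{81}\big)u^3+\big(\tfrac{1141}{216}-3\zeta_4\big)u^4+\big(6\zeta_5+\tfrac{31}9\zeta_3-\tfrac{15185}{1458}\big)u^5+\dots
\end{aligned}
$$

For several heavy loops put $t=4\sinh^2(X/2)$ and $g=X\coth(X/2)-2$. Then $g'=1-X/\sinh X$, and

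$$
\varphi=1-\frac{6g}t,\quad p=g+\frac\varphi3,\quad f_F=3(g'-g'''),\quad f_A=-\frac{f_F}4-\frac3{16}(6g''+3g'+\varphi).
$$

Differentiation verifies the identities

$$
\begin{aligned}
(t+4)g'&=t-2g, & (t+4)g''&=t-(t+2)g',\\
(t+4)(g'-g''')&=t-6g'', & (g+2)g''&=(1-g')(g+g').
\end{aligned}\tag{11}
$$

Let $\mathcal M[\psi]=e^{2u}\int_0^\infty dt\,t^{-1-u}\psi$, with the two ends continued separately in $u$. Then $\mathcal M[1]=0$, $\mathcal M[\psi']=u\mathcal M[\psi]$, and

$$
\langle L^n\psi\rangle=(-1)^nn!\,[u^n]\,e^{-u/3}\mathcal M[\psi].
$$

Denote by $G^0_{nk},\dots,G^3_{nk}$ the transforms of $g^nt^{-k}$ times $1$, $g'$, $g''$ and $g'-g'''$, respectively. Let $Y_n=\mathcal M[g^ng'^2]$ and $V_n=\mathcal M[g^ng'^3]$. Integration by parts and (11) give

$$
\begin{aligned}
(4u+4k+2n+4)\,G^0_{n,k+1}&=nG^0_{n-1,k}-(u+k)G^0_{nk},\\
(n+1)\,G^1_{nk}&=(u+k)\,G^0_{n+1,k},\\
4G^2_{n,k+1}&=G^0_{nk}-G^1_{nk}-2G^1_{n,k+1}-G^2_{nk},\\
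4G^3_{n,k+1}&=G^0_{nk}-6G^2_{n,k+1}-G^3_{nk},\\
G^2_{n0}&=uG^1_{n0}-nY_{n-1},\\
G^3_{n0}&=(1-u^2)G^1_{n0}+\tfrac32nuY_{n-1}-\tfrac12n(n-1)V_{n-2},\\
n(Y_n+2Y_{n-1})&=(1+u)G^1_{n+1,0}-(1-2u)G^1_{n0}-G^0_{n+1,0},\\
V_0&=2G^1_{10}+2(1-u)Y_0-(2+u)Y_1 .
\end{aligned}\tag{12}
$$

The seventh relation at $n=0$ fixes $G^0_{20}=2(1-u)(1+2u)\,G^0_{10}/[u(1+u)]$. Through five loops the only inputs are

$$
\begin{aligned}
G^0_{10}&=\frac{\pi e^{2u}}{u\sin\pi u}\frac{\Gamma(1+u)^2}{\Gamma(2+2u)},\qquad
G^0_{30}=\frac6{u^4}+\frac43+8\zeta_3+O(u),\qquad G^0_{40}=\frac{24}{u^5}+O(1),\\
Y_0&=\frac{u(1+2u)}{1+u}G^0_{10}-e^{2u}\sum_{n\ge0}\frac{(-u)^n}{n!}k_n,\qquad
V_1=\frac1{u^2}-1+9\zeta_3-\frac{93}8\zeta_5+O(u).
\end{aligned}
$$

The poles follow from $g\to\ln t-2$ at large $t$. For the constants in $G^0_{30}$ and $V_1$, use $dt/t=\coth(X/2)\,dX$ and integrate by parts. This leaves

$$
\int_0^\infty\frac{X^ndX}{e^X-1}=n!\,\zeta_{n+1},\qquad \int_0^\infty\frac{X^ndX}{\sinh X}=(2-2^{-n})\,n!\,\zeta_{n+1}.
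$$

The formula for $Y_0$ is the transform of $g'^2=g'+\frac12g(1-g')-X^2/(t+4)$, with

$$
k_n=\int_0^1\frac{dy\,\ln^2y}{1-y^2}\,\ln^n\frac{(1-y)^2}y .
$$

The required values are

$$
k_0=\tfrac74\zeta_3,\qquad k_1=\tfrac{49}8\zeta_4-4\,{\rm Li}_4(\tfrac12)-\tfrac16\ln^42+\zeta_2\ln^22\approx5.311155,\qquad k_2\approx23.2055 .
$$

We keep the weight-five constant $k_2$ as a symbol. The recurrences give Table 1.

**Table 1.** Integrals with two or more heavy loops. The first five enter the lower-order comparisons, and the others enter at five loops.

| $\psi$ | $\langle\psi\rangle$ |
|---|---|
| $\varphi^2$ | $-\frac{13}6$ |
| $pf_F$ | $\frac{113}{24}-\frac{63}{16}\zeta_3$ |
| $pf_A$ | $\frac{77}{48}-\frac{63}{32}\zeta_3$ |
| $Lpf_F$ | $-\frac{2365}{432}+\frac{99}8\zeta_3-\frac94k_1$ |
| $p^2f_F$ | $-\frac{16559}{945}+\frac{1077}{70}\zeta_3$ |
| $p^2$ | $-\frac{359}{162}+4\zeta_3$ |
| $Lp^2$ | $-\frac73+6\zeta_4$ |
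| $Lp\varphi$ | $-\frac{1135}{324}-2\zeta_3$ |
| $L^2\varphi^2$ | $-\frac{5437}{324}+4\zeta_3$ |
| $L^2pf_F$ | $\frac{5369}{432}-\frac{805}{16}\zeta_3-18\zeta_4+21k_1-\frac94k_2$ |
| $L^2pf_A$ | $\frac{4183}{432}+\frac{35}8\zeta_3+9\zeta_4+\frac38k_1-\frac98k_2$ |
| $p^3$ | $\frac{91631}{34020}+\frac{388}{105}\zeta_3$ |
| $p^2\varphi$ | $\frac{1558}{945}-\frac{192}{35}\zeta_3$ |
| $Lp\varphi^2$ | $-\frac{44437}{297675}-\frac{16154}{3675}\zeta_3-\frac{198}{35}\zeta_4$ |
| $Lp^2f_F$ | $\frac{2801051}{132300}-\frac{431287}{2450}\zeta_3-\frac{5256}{35}\zeta_4+66k_1$ |
| $Lp^2f_A$ | $-\frac{3176993}{1190700}+\frac{522463}{29400}\zeta_3+\frac{612}{35}\zeta_4-\frac{15}2k_1$ |
| $p^2\varphi^2$ | $-\frac{15721}{8100}-\frac{188}{25}\zeta_3$ |
| $p^3f_F$ | $\frac{563201}{10800}-\frac{8604}{25}\zeta_3+\frac{22599}{64}\zeta_5$ |
| $p^3f_A$ | $-\frac{1260059}{302400}+\frac{13059}{175}\zeta_3-\frac{22599}{256}\zeta_5$ |

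From (7) we also need

$$
\begin{aligned}
\rho_4&=C_F\big(-\tfrac{251}{48}+11\zeta_3-9\zeta_4\big)+C_A\big(\tfrac{151}{32}+\tfrac{79}6\zeta_3-15\zeta_4\big),\\
\sigma_4&=C_F\big(-\tfrac{65}8-10\zeta_3+18\zeta_4\big).
\end{aligned}
$$

## 3. Vacuum polarization function

For one heavy quark of electric charge $Q$, the coefficient $\overline C_0$ is defined by $\overline\Pi(0)=3Q^2\,\overline C_0/(16\pi^2)$, where $\overline\Pi(0)=1/e^2-1/\bar e^2$.

In an electromagnetic background this quark has $q_1=-q_2$, while the gluons and the other quarks are neutral. Only its $\tau_F$ term survives in the integrand of (2). In Section 2.3 we then have $I_-=0$, and $I_0(x_f)$ is replaced by $x_h/x_f$ times its $C_F$ part. The mass counterterm is unchanged. In the normalization of $\overline C_0$, the overall factor $x_h$ becomes $-4a/3$. At $\mu=m$,

$$
\overline C_0=-\frac43a\Big[C_F\Big\langle\frac{f_F}\Omega\Big\rangle+\frac{\Psi(x_f)|_{C_A=0}}{x_f}+\Sigma(x_f)\Big]+O(a^2).\tag{13}
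$$

For SU(3), the five-loop part is $(\alpha_s/\pi)^4$ times

$$
\frac1{486}\sum_{i=0}^3\binom3i n_l^in_h^{3-i}\Big[\frac{2201}{960}+\frac{39}{20}\zeta_3-\frac{81}{20}\zeta_4-\langle L^ip^{3-i}f_F\rangle\Big].\tag{14}
$$

Equation (10) gives $\langle L^3f_F\rangle=-\frac{9613}{108}+12\zeta_3+54\zeta_4$, and the other integrals are in Table 1. Numerically, (14) equals

$$
0.03373\,n_l^3+0.05224\,n_l^2n_h+0.01657\,n_ln_h^2-0.00894\,n_h^3 .
$$

The $n_l^3$ term is already contained in [12], whose polynomial $N_0$ is $-2$ times the bracket in our $\tau_F$. The pure $n_h$ terms are those of large-$N$ QED, studied in [11]. We claim only the two mixed terms as new.

At two loops, (13) gives $\frac{13}9\,\alpha_s/\pi$. At four loops it gives $(\alpha_s/\pi)^3$ times

$$
n_l^2\Big(\frac{17897}{69984}-\frac{31}{162}\zeta_3\Big)+n_ln_h\Big(\frac{7043}{34992}-\frac{127}{324}\zeta_3+\frac{k_1}{18}\Big)+n_h^2\Big(\frac{610843}{2449440}-\frac{661}{2835}\zeta_3\Big).
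$$

All three coefficients coincide with eq. (8) of [3].

## 4. Decoupling relation

The decoupling function is $\zeta_g^2=a'/a$. Write $\Delta=\sum c_{ik}\,x_l^ix_h^k$. At $\mu=m$, equation (9) becomes $\zeta_g^2=1-a\Delta+O(a^2)$, so $c_{ik}$ belongs to $i+k+1$ loops. The five-loop part of $\Delta$ is

$$
-\Big\langle(\Omega-1)^3(x_hf-x_lf_0)+\tfrac38C_A(\Omega-1)^2(x_l+x_h\varphi)^2\Big\rangle-\frac{\rho_4}{20}(x_f^4-x_l^4)-\frac{\sigma_4}4x_hx_f^3 .
$$

Equation (10) and Table 1 give

$$
\begin{aligned}
c_{31}={}&C_F\Big(\frac{808573}{4320}-\frac{117}{10}\zeta_3-\frac{1107}{10}\zeta_4\Big)+C_A\Big(\frac{75283}{4320}-\frac{152}{15}\zeta_3+3\zeta_4\Big),\\[2pt]
c_{22}={}&C_F\Big(-\frac{2278}{45}+\frac{12411}{80}\zeta_3+\frac{486}5\zeta_4-63k_1+\frac{27}4k_2\Big)\\
&+C_A\Big(-\frac{82327}{2880}-\frac{683}{40}\zeta_3+\frac92\zeta_4-\frac98k_1+\frac{27}8k_2\Big),\\[2pt]
c_{13}={}&C_F\Big(-\frac{153349387}{3175200}+\frac{667003}{1225}\zeta_3+\frac{30717}{70}\zeta_4-198k_1\Big)\\
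&+C_A\Big(\frac{1267081}{127008}-\frac{252793}{5880}\zeta_3-\frac{633}{14}\zeta_4+\frac{45}2k_1\Big),\\[2pt]
c_{04}={}&C_F\Big(-\frac{2153759}{43200}+\frac{34611}{100}\zeta_3-\frac{81}{20}\zeta_4-\frac{22599}{64}\zeta_5\Big)\\
&+C_A\Big(\frac{2817611}{604800}-\frac{304337}{4200}\zeta_3+\frac34\zeta_4+\frac{22599}{256}\zeta_5\Big).
\end{aligned}\tag{15}
$$

For SU(3),

$$
\zeta_g^2\big|_{\text{5 loops}}=-\Big(\frac{\alpha_s}\pi\Big)^5\big[0.018622\,n_l^3n_h+0.032492\,n_l^2n_h^2+0.024302\,n_ln_h^3+0.004615\,n_h^4+\dots\big],\tag{16}
$$

where the dots stand for terms with at most three quark loops.

**The highest power of $n_l$.** Linearize (9) in $x_h$ and use (10), with $\phi\to e^{u\ell}\phi$ for general $\mu$. For every $n\ge0$,

$$
c_{n1}=n!\,[u^n]\big(e^{u\ell}\mathcal S(u)\big)+(-1)^n\Big[\frac{\rho_{n+1}}{n+2}+\frac{\sigma_{n+1}+\ell\rho_n}{n+1}\Big],\tag{17}
$$

$$
\mathcal S(u)=\phi(u)\Big[C_F\frac{(2+u)(3-2u)}u-C_A\frac{(1-u)(5+4u)}{8(1+u)}\Big].
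$$

For $n=0,1$, this form absorbs the term $-C_Ax/8$ of (8) and the logarithm in (9).

For SU(3), $n_h=1$ and $\mu=m$, the complete coefficient of $n_l^n(\alpha_s/\pi)^{n+2}$ in $\zeta_g^2$ is $(-\frac16)^nc_{n1}/24$:

| Loops | Power | Coefficient |
|---|---|---|
| 2 | $n_l^0$ | $\frac{11}{72}$ |
| 3 | $n_l$ | $-\frac{2633}{31104}$ |
| 4 | $n_l^2$ | $-\frac{271883}{4478976}+\frac{167}{5184}\zeta_3$ |
| 5 | $n_l^3$ | $-\frac{3911839}{67184640}+\frac{23}{2592}\zeta_3+\frac{77}{2880}\zeta_4\approx-0.018622$ |
| 6 | $n_l^4$ | $\frac1{31104}\big(-\frac{378332239}{155520}+\frac{138949}{216}\zeta_3+\frac{5773}{24}\zeta_4+\frac{5713}5\zeta_5\big)\approx-0.006890$ |

**Comparison with known results.** No decoupling coefficient or anomalous dimension was used as input, so each of the following is a test.

- The first three rows above agree with eqs. (24), (25) and (27) of [2].
- Equations (2) and (4) reproduce the bare two-loop coefficient $Z_h$ in eq. (3.1) of [16] exactly in $\epsilon$.
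- The function $\rho$, which controls the poles in Section 2.3, reproduces the $1/n_f$ $\beta$-function of [10].
- At three loops we find the following coefficients, whose four colour structures all agree with eq. (3.5) of [16] at equal masses:

$$
c_{11}=\tfrac{82}9C_F+\tfrac1{72}C_A,\qquad c_{02}=C_F\big(\tfrac{63}{16}\zeta_3-\tfrac{103}{36}\big)+C_A\big(\tfrac{63}{32}\zeta_3-\tfrac{245}{144}\big).
$$

**Higgs–gluon coupling.** The low-energy theorem [17] gives the effective coupling as $C_1=\frac12\,\partial\ln\zeta_g^2/\partial\ell$ at fixed $\alpha_s$. Put $a_s=\alpha_s/\pi$ and $\mu=m$, and keep the highest power of $n_l$ at each order. Equation (17) gives

$$
\begin{aligned}
C_1=-\frac{a_s}{12}\Big[&1+\frac{11}4a_s-\frac{67}{96}n_la_s^2-\frac{6865}{31104}n_l^2a_s^3-\Big(\frac{270407}{1492992}-\frac{211}{1728}\zeta_3\Big)n_l^3a_s^4\\
&-\frac1{5184}\Big(\frac{15600061}{12960}-\frac{859}6\zeta_3-\frac{2937}5\zeta_4\Big)n_l^4a_s^5+\dots\Big].
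\end{aligned}\tag{18}
$$

The terms through $a_s^3$ in the bracket agree with eq. (49) of [2], and the $a_s^4$ term is already fixed by [2,5]. The six-loop term, $-0.07636\,n_l^4a_s^5$, is new. This leading-flavour coefficient could only be estimated in [8].

**Large orders.** The functions $\rho$ and $\sigma$ are analytic for $|\epsilon|<1$, so all factorial growth in (17) comes from $\mathcal S$. Apart from the origin, its nearest singularities are a simple pole at $u=1$ and a double pole at $u=-1$. Their principal parts give, at $\mu=m$,

$$
\frac{c_{n1}}{n!}=\frac35e^{5/3}C_F-(-1)^ne^{-5/3}\Big[30\,C_F+\Big(\frac32n+\frac{19}4\Big)C_A\Big]+o(1).\tag{19}
$$

The pole at $u=1$ comes from the $C_F$ part of $f_0$, that is, from light-quark loops carrying both background legs. It is absent from $\overline C_0$ because $\tau_F(1)=0$. In the large-$\beta_0$ approximation, $x_l\to\beta_0a$, the decoupling series thus has a Borel ambiguity of order $\Lambda_{\rm QCD}^2/m^2$, whereas that of $\overline C_0$ is of order $\Lambda_{\rm QCD}^4/m^4$.

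## 5. Conclusion

Equations (9) and (13) determine the terms of $\zeta_g^2$ and $\overline C_0$ with the maximal number of quark loops at every order. We have evaluated them at five loops for all combinations of light and heavy loops. For one heavy quark, equation (17) gives the complete highest power of $n_l$ in the decoupling function and in the Higgs–gluon coupling at any loop order.

The five-loop terms with three or fewer quark loops remain unknown. At four loops the highest power of $n_l$ does not dominate for physical flavour numbers, so (16) should not be used as an estimate of the full coefficient. It provides exact constraints on approximations such as [8], and analytic tests for the full five-loop calculation announced in [6].

## References

1. K. G. Chetyrkin, J. H. Kühn and C. Sturm, *Recent progress in computing four-loop massive correlators*, hep-ph/0604187.
2. K. G. Chetyrkin, J. H. Kühn and C. Sturm, *QCD decoupling at four loops*, hep-ph/0512060.
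3. K. G. Chetyrkin, J. H. Kühn and C. Sturm, *Four-loop moments of the heavy quark vacuum polarization function in perturbative QCD*, hep-ph/0604234.
4. Y. Schröder and M. Steinhauser, JHEP 01 (2006) 051, hep-ph/0512058.
5. P. A. Baikov, K. G. Chetyrkin and J. H. Kühn, Phys. Rev. Lett. 118 (2017) 082002; F. Herzog, B. Ruijl, T. Ueda, J. A. M. Vermaseren and A. Vogt, JHEP 02 (2017) 090.
6. A. Maier, P. Marquard and Y. Schröder, *Towards QCD at five loops*, arXiv:2407.16385.
7. A. Maier, P. Marquard and Y. Schröder, *Heavy-quark condensate and vacuum energy anomalous dimension at five loops*, arXiv:2605.10635.
8. D. Boito, C. Y. London and G. A. Nogueira, arXiv:2610.09874.
9. A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. 95 (1984) 277.
10. J. A. Gracey, *The QCD β-function at $O(1/N_f)$*, hep-ph/9602214.
11. D. J. Broadhurst, Z. Phys. C58 (1993) 339.
12. A. G. Grozin and C. Sturm, Eur. Phys. J. C40 (2005) 157, hep-ph/0412040.
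13. S. Weinberg, Phys. Lett. B91 (1980) 51; L. F. Abbott, Nucl. Phys. B185 (1981) 189.
14. J. Schwinger, Phys. Rev. 82 (1951) 664.
15. M. Neubert, Phys. Rev. D51 (1995) 5924.
16. A. G. Grozin, M. Höschele, J. Hoff and M. Steinhauser, *Simultaneous decoupling of bottom and charm quarks*, arXiv:1107.5970.
17. K. G. Chetyrkin, B. A. Kniehl and M. Steinhauser, Nucl. Phys. B510 (1998) 61.
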